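\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\wtimes}{\widehat{\otimes}}
\newcommand{\calO}{\mathscr O}
\newcommand{\calH}{\mathscr H}
\newcommand{\calM}{\mathscr M}
\newcommand{\gtg}{\mathfrak g}
\newcommand{\gth}{\mathfrak h}
\newcommand{\gtm}{\mathfrak m}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfP}{\mathbf P}
\newcommand{\tilW}{\widetilde W}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\title{Twisted forms of compact non-archimedean analytic spaces}
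\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in characteristic zero two compact strictly analytic spaces which become isomorphic after an arbitrary extension of the ground field are already isomorphic after a finite one. In particular, quasi-compact and quasi-separated rigid spaces over $\bfC_p$ have no twisted forms. No smoothness, goodness or separatedness is assumed. The assertion fails over every algebraically closed field of positive characteristic that is not spherically complete, and its analogue for morphisms fails over $\bfC_p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
Enlarging the ground field is a routine operation in Berkovich geometry: it is used to make a point rational, a space strictly analytic, or the field spherically complete. One needs to know what is lost in the process. Conrad and Temkin \cite{CT} proved that twenty standard properties of morphisms, as well as goodness of spaces, can be tested after any analytic extension $K/k$. For example, a $k$-morphism $g$ is an isomorphism whenever $g_K$ is. This leaves open whether the space itself can be recovered. If $X_K\simeq Y_K$ by an isomorphism having no relation to $k$, how are $X$ and $Y$ related? When $k$ is algebraically closed, must they be isomorphic?

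For schemes of finite type the answer is easy: one spreads the isomorphism out over a $k$-variety and specializes at a closed point. An analytic isomorphism has infinitely many coefficients and need not spread out. One can approximate it on affinoid charts, but then the approximations have to be glued. The linearized gluing problem is governed by a \v{C}ech differential, and on a compact space that is neither affinoid nor proper the image of this differential need not be closed. This is a real obstruction: we will see that morphisms between compact spaces cannot be specialized in general. The aim of this paper is to prove that in characteristic zero the existence of an isomorphism nevertheless descends.

\subsection*{Main results}
The characteristic of the residue field is arbitrary in the following theorem.

\begin{theorem}\label{main}
Let $k$ be an analytic field of characteristic zero. Let $X$ and $Y$ be compact $k$-analytic spaces such that $X_K\simeq Y_K$ for some analytic extension $K/k$.

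(1) If $|k^\times|\ne1$ and the spaces are strictly analytic, then $X_l\simeq Y_l$ for a finite extension $l/k$. In particular, $X\simeq Y$ if, in addition, $k$ is algebraically closed.

(2) In general, there is a non-empty $k$-affinoid space $S$ such that $X\times S\simeq Y\times S$ over $S$.

The same assertions hold for finite diagrams of compact spaces in the sense of Definition~\ref{diagdef}.
\end{theorem}

Part (2) says that the two types of base change studied in \cite{CT}, ground field extensions and Tate-flat covers of $\calM(k)$, produce the same twisted forms. Closed discs of radii $1$ and $r\notin\sqrt{|k^\times|}$ show that strictness is needed in (1), and the open discs of these radii show that compactness is needed. Here are some consequences.

\begin{corollary}\label{maincor}
Assume that $k$ is non-trivially valued of characteristic zero, and consider only compact strictly $k$-analytic spaces.

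(1) The set of isomorphism classes of spaces that become isomorphic to $X$ over some analytic extension embeds into $H^1(\Gal(k^a/k),\varinjlim_l\Aut(X_l))$, where $l$ runs through the finite extensions of $k$.

(2) If $k$ is algebraically closed, then each of the following holds over $k$ as soon as it holds over an analytic extension: two given endomorphisms of $X$ are conjugate; two given closed subspaces, or compact domains, of $X$ differ by an automorphism of $X$; two given torsors under a group space $G\to Z$ are isomorphic.
\end{corollary}

Our second result shows that Theorem~\ref{main} depends on the characteristic, and that it is not an instance of a general specialization principle.

\begin{theorem}\label{counter}
Let $k$ be an algebraically closed analytic field that is not spherically complete, and let $K$ be a spherically complete extension of $k$.

(1) If the residue characteristic is positive, for example $k=\bfC_p$, then there is a quasi-smooth morphism of compact strictly $k$-analytic spaces that has a section over $K$ but none over $k$.

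(2) If the characteristic is positive, for example $k=\bfC_p^\flat$, then there are non-isomorphic compact, connected, separated and quasi-smooth strictly $k$-analytic threefolds that become isomorphic over $K$.
\end{theorem}

We do not know whether Theorem~\ref{main}(1) holds over all spherically complete algebraically closed fields of positive characteristic.

\subsection*{Methods and outline of the paper}
Theorem~\ref{counter} is proved in \S\ref{examsec}, and the remaining sections are independent of it. In \S\ref{spreadsec} we spread affinoid atlases out over curves. This turns the problem into one about finite diagrams of Banach algebras, which we call systems.

In \S\ref{framesec} we study isomorphisms that lie close to a given approximate one. Such isomorphisms differ by exponentials of global vector fields, so one of them can be singled out by a linear condition. Being unique, it is defined wherever the approximation is. This reduces Theorem~\ref{main} to the case when $k$ is algebraically closed and $K=\calH(s)$ for a point $s$ of a curve $S$.

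The main work is done in \S\ref{extsec}. The constant family $X\times S$ has a connection, and we improve an approximate isomorphism over $S$ until it is horizontal. We never invert a \v{C}ech differential. Instead we integrate along $S$, and the corrections are controlled by the true isomorphism that exists at $s$. For points of type 2 a Birkhoff-type splitting suffices. For points of types 3 and 4 the isomorphism must be continued to a larger annulus or disc, and in residue characteristic $p$ each integration costs some radius of convergence. The key estimate, in Theorem~\ref{overconv}, shows that a positive margin survives all these losses. The proof of Theorem~\ref{main} is assembled in \S\ref{descsec}.

\subsection*{A comparison with earlier work}
Two cases of Theorem~\ref{main}(1) are standard: projective spaces, by GAGA and the scheme of isomorphisms, and quasi-smooth affinoid spaces, by approximation in the style of Elkik \cite{Elk}. Faithfully flat descent in Berkovich geometry is studied in \cite[Appendix A]{RTW} and \cite{Day}; it applies to morphisms that respect descent data, which ours do not. Forms of discs, polydiscs and annuli that split over a \emph{finite} extension were studied by Ducros \cite{Duc}, Schmidt \cite{Sch}, Chapuis \cite{Cha}, and Fantini and Turchetti \cite{FT}.

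Several of our tools have classical models. Normalization by a linear condition is used as in Kuranishi theory. Theorem~\ref{transfer} is a non-linear relative of Dwork's transfer theorem (see \cite{Ked}). The proof of Theorem~\ref{overconv} is an iteration of KAM type whose steps imitate the Frobenius antecedents of Christol and Dwork \cite{CD}. The counterexamples use the small divisors $\zeta^{p^m}-1$ familiar from non-archimedean dynamics \cite{HY,Lin}. From \cite{CT} we take descent of the property of being an isomorphism, and the fact that a point of type 4 becomes a closed disc after a ground field extension.

\subsection*{Terminology and notation}
Compact spaces are Hausdorff, but they need not be separated. Except in Theorem~\ref{main}(2) and its proof, the valuations are non-trivial and all spaces and domains are strictly analytic. So our compact spaces are the same as quasi-compact and quasi-separated rigid spaces, by \cite[1.6.1]{Ber93} and \cite[4.10]{Tem}.

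Banach $k$-algebras are commutative, with submultiplicative norms, and base changes are made along maps of norm at most one. The norm of a tuple is the maximum of the norms of its entries. For a $k$-Banach space $M$ and a non-zero Banach $k$-algebra $\Lambda$ we put $M_\Lambda=M\wtimes_k\Lambda$. A Banach space of countable type has a $t$-orthogonal basis for each $t<1$, and its closed subspaces are complemented \cite[3.16]{vR}. It follows that $M\to M_\Lambda$ is isometric, and that the functor $M\mapsto M_\Lambda$ preserves isometric embeddings, quotients, and kernels of bounded maps.

\section{Counterexamples}\label{examsec}

\subsection*{Suspensions}
Let $k$ and $K$ be as in Theorem~\ref{counter}, with residue characteristic $p>0$. Choose nested discs $\{|v-a_m|\le r_m\}$, $m\ge0$, without a common $k$-point. We can assume that $a_0=1$, $1>r_0>r_1>\cdots$, and $r_m=|d_m|$ with $d_m\in k$. Then $r=\lim r_m$ is positive because $k$ is complete. Some $\lambda\in K$ lies in all the discs, whereas
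\begin{equation}\label{hole}
\text{for each $v\in k$ the sequence $|v-a_m|$ stabilizes at a value larger than $r$.}
\end{equation}

Fix $\varpi\in k$ with $0<|\varpi|<1$. Given an automorphism $\sigma$ of a compact separated space $M$, let $\gamma$ act on $\bfG_m\times M$ by $(t,x)\mapsto(\varpi t,\sigma x)$. We call the quotient the \emph{suspension} of $\sigma$. It is a locally trivial bundle with fiber $M$ over a Tate curve, so it is compact and separated.

Let $\bfD$ be the closed unit disc, with coordinate $z$. Fix $\zeta\in k$, not a root of unity, with $|\zeta-1|<r$. Let $W$ be the suspension of $z\mapsto\zeta z$, and put $\tilW=\bfG_m\times\bfD$. The monomials $t^iz^j$ are eigenvectors of $\gamma^*$ with pairwise distinct eigenvalues $\varpi^i\zeta^j$. In particular, $\calO(W)=k$.

\subsection*{Two examples}
The following examples prove the two parts of Theorem~\ref{counter}.

\begin{example}
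Since $\zeta^{p^n}\to1$, there are $0<n_1<n_2<\cdots$ with $|\zeta^{n_m}-1|\le r_m^{m^2}$. Put
$$b_m(v)=\varpi^m\Bigl(\frac{v-a_m}{d_m}\Bigr)^{m^2},\qquad h(z,v)=\sum_{m\ge1}(\zeta^{n_m}-1)\,b_m(v)\,z^{n_m}.$$
Then $h\in k\{z,v\}$ has norm at most one. Let $P\to W$ be the suspension of the automorphism $(z,v,w)\mapsto(\zeta z,v,w+h(z,v))$ of $\bfD^3$. A section is a pair of functions $v,w$ on $\tilW$, bounded by one, with $\gamma^*v=v$ and $\gamma^*w-w=h(z,v)$. Over $K$ we can take $v=\lambda$ and $w=\sum b_m(\lambda)z^{n_m}$. For a section over $k$ we would have $v\in k$, and the coefficient of $z^{n_m}$ in $w$ would be $b_m(v)$. This is impossible, since $|b_m(v)|\to\infty$ by \eqref{hole}.
\end{example}

\begin{example}
Now assume that $k$ has characteristic $p$, so $\zeta^{p^m}-1=(\zeta-1)^{p^m}$. Define $f,g\in k\{z\}$ by
$$f=\sum_{m\ge0}c_mz^{p^m},\qquad g=\sum_{m\ge0}c_m(a_mz)^{p^m},\qquad c_m=\varpi^m\Bigl(\frac{\zeta-1}{d_m}\Bigr)^{p^m}.$$
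Let $X_f$ be the suspension of the automorphism $(z,w)\mapsto(\zeta z,w+f(z))$ of $\bfD\times\bfP^1$, and define $X_g$ in the same way. Both are $\bfP^1$-bundles over $W$. The series
$$\beta_0(z)=\sum_m\varpi^m\Bigl(\frac{\lambda-a_m}{d_m}\Bigr)^{p^m}z^{p^m}$$
lies in $K\{z\}$ and satisfies $\beta_0(\zeta z)-\beta_0(z)=f(\lambda z)-g(z)$. Hence $(t,z,w)\mapsto(t,\lambda z,w+\beta_0(z))$ induces an isomorphism $(X_g)_K\simeq(X_f)_K$.

Suppose that $\Phi\colon X_g\to X_f$ is a $k$-isomorphism. Any morphism $\bfP^1\to W$ is constant, so $\Phi$ covers an automorphism of $W$. The space $\tilW$ is contractible, since it retracts by deformation onto a line (see \cite[\S6.1]{Ber90}). Thus it is the universal topological covering of $W$, and the automorphism of $W$ lifts to an automorphism $\psi$ of $\tilW$ with $\psi\gamma=\gamma^{\pm1}\psi$. Then $\psi^*z$ is an eigenvector of $\gamma^*$ with eigenvalue $\zeta^{\pm1}$. So the sign is positive and $\psi^*z=\mu z$, with $\mu\in k$ and $|\mu|=1$.

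We claim that $\Phi$ respects the sections $w=\infty$. These sections have trivial normal bundles. Any other section of $X_f$ meets $w=\infty$ along an effective divisor $\Gamma\subset W$ and has normal bundle $\calO(2\Gamma)$. If this bundle is trivial then $\Gamma=0$, because $\calO(W)=k$. The section is then the graph of a function $\beta\in\calO(\tilW)$ with $\gamma^*\beta-\beta=f$. But the coefficients of the $z^{p^m}$ in $\beta$ would be $\varpi^md_m^{-p^m}$, and these are unbounded. The claim follows.

So the lift of $\Phi$ to $\tilW\times\bfP^1$ takes $w$ to $\alpha w+\beta$, with $\alpha\in\calO(\tilW)^\times$ and $\beta\in\calO(\tilW)$. Equivariance gives $\alpha\in k^\times$ and $\gamma^*\beta-\beta=f(\mu z)-\alpha g(z)$. The coefficient of $z^{p^m}$ in $\beta$ is $\varpi^m\bigl((\mu-\alpha^{1/p^m}a_m)/d_m\bigr)^{p^m}$. These coefficients are bounded, hence
$$\limsup_m|\mu-\alpha^{1/p^m}a_m|\le r.$$
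It follows that $|\alpha|=1$ and $|\mu-\alpha^{1/p^m}|\le r_0$ for large $m$. Comparing $m$ with $m+1$ we get $|\alpha^p-\alpha|\le r_0^{p^{m+1}}$ for large $m$, and so $\alpha^p=\alpha$. But then $\limsup|\mu/\alpha-a_m|\le r$, which contradicts \eqref{hole}.
\end{example}

\section{Spreading out of atlases}\label{spreadsec}

\subsection*{Affinoid domains}
In this subsection $k$ is algebraically closed, $s$ is a non-rigid point of a smooth $k$-analytic curve, and $F=\calH(s)$. By $S$ we denote a connected affinoid domain of the curve containing $s$, and by $R$ its algebra with the supremum norm. The map $R\to F$ is injective. To \emph{shrink} $S$ is to replace it by a smaller such domain, not necessarily a neighborhood of $s$, and to restrict all objects accordingly. The union of the rings $R$ is dense in $F$. So, if $U$ is an affinoid space over $S$, any function on the fiber $U_s$ can be approximated by a function on $U$ after shrinking.

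We say that a tuple $z$ \emph{generates} $\calO(U)$ if it defines a surjection $R\{Z\}\to\calO(U)$. It then defines residue norms $\|\ \|$ on $\calO(U)$ and $\|\ \|_s$ on $\calO(U_s)$. Recall that a tuple at distance less than one from a generating tuple is again generating and defines the same norm.

\begin{lemma}\label{shrink}
Let $X$ be a compact $k$-analytic space, and let $U,U'\subseteq X\times S$ be compact domains. Each of the following conclusions holds after shrinking $S$.

(1) If $U_s\subseteq U'_s$, then $U\subseteq U'$. In particular, a function on $U$ that is bounded by one on $U_s$ is bounded by one.

(2) If $U$ is affinoid and $c\in\calO(U)$ satisfies $\|c\|_s<\delta$, then $\|c\|<\delta$.

(3) If $U$ and $V$ are affinoid and an $S$-morphism $U\to V$ induces a closed immersion $U_s\to V_s$, then it is a closed immersion.
\end{lemma}
\begin{proof}
(1) Pass to the associated adic spaces \cite{Hub}. The set $U-U'$ is compact in the constructible topology, and the preimages of the domains $S$ are closed in that topology. The intersection of these domains is the rank one point $s$, and $U-U'$ does not meet the fiber over $s$. Hence $U-U'$ misses one of the preimages.

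(2) Lift $c$ to $P\in R\{Z\}$, and let $g_i$ generate the kernel of the presentation. There are $Q_i\in F\{Z\}$ such that $P-\sum Q_ig_i$ has Gauss norm less than $\delta$. After shrinking we can take $Q_i\in R[Z]$. Almost all coefficients of $P-\sum Q_ig_i$ are then smaller than $\delta$ on $S$. The others are smaller than $\delta$ at $s$, and hence on a smaller $S$.

(3) We can assume that $V$ is a unit polydisc over $S$, with coordinates $x$. Choose $z$ such that $(x,z)$ generates $\calO(U)$. On the fiber each $z_i$ is integral over $F^\circ\{x\}$ by \cite[6.3.4/1]{BGR}. Approximating these equations and using (1) and (2), we find monic polynomials $Q_i$ over $R^\circ[x]$ with $\|Q_i(z_i)\|<1$. Repeated division by the $Q_i$ shows that finitely many monomials in $z$ span $\calO(U)$ over $R\{x\}$. So the cokernel of $R\{x\}\to\calO(U)$ is a finite module. Its support is compact and misses the fiber over $s$, hence it becomes empty after shrinking.
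\end{proof}

\begin{lemma}\label{affspread}
Let $X$ be a compact $k$-analytic space. After shrinking $S$, any affinoid domain $V\subseteq X_F$ is the fiber of an affinoid domain of $X\times S$.
\end{lemma}
\begin{proof}
Call $V$ \emph{extendable} if the assertion holds for it. A rational domain in an extendable domain is extendable, because its defining functions can be perturbed. Hence $V$ has a finite covering by extendable domains, namely by rational domains in base changes of affinoid domains of $X$. By Tate's reductions \cite[8.2.2]{BGR}, this covering has a refinement obtained from $V$ by repeatedly cutting an affinoid domain into two parts $\{|f|\le1\}$ and $\{|f|\ge1\}$. The members of the refinement are rational in $V$, and hence in the extendable domains that contain them. So they are extendable, and by induction it suffices to treat the case when $V_\pm=\{|f|^{\pm1}\le1\}$ are the fibers of affinoid domains $U_\pm$, for some $f\in\calO(V)$.

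Put $U=U_+\cup U_-$ and $U_0=U_+\cap U_-$. We will shrink $S$ without further notice. The fiber of $U_0$ is extendable, so $U_0$ is affinoid by Lemma~\ref{shrink}(1). Choose a generating tuple $z$ of $\calO(V)$ such that $f=cz_1$ with $c\in k^\times$. Approximate $z,f$ by $z_+,f_+$ on $U_+$, and $z,f^{-1}$ by $z_-,g_-$ on $U_-$. By Lemma~\ref{shrink} we can assume that these functions are bounded by one, that $(z_+,f_+,g_-)$ generates $\calO(U_0)$, and that $\|z_+-z_-\|$ and $\|f_+g_--1\|$ are at most some $\tau<1$ in the resulting norm. Each monomial in $(z_+,f_+,g_-)$ is then within $\tau$ of a monomial in $(z_+,f_+)$ or a monomial in $(z_-,g_-)$. By successive approximation, any $h\in\calO(U_0)$ with $\|h\|<\delta$ can be written as
$$h=P_+(z_+,f_+)-P_-(z_-,g_-),$$
where the $P_\pm$ are restricted power series over $R$ of Gauss norm at most $\delta$. This remains true for smaller $S$.

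Given $a\in\calO(V)$, approximate it by $a_\pm\in\calO(U_\pm)$. By Lemma~\ref{shrink}(2) we can assume that $h=a_+-a_-$ is small on $U_0$. Then the functions $a_\pm-P_\pm$ glue to a function on $U$ whose restriction to $V$ is close to $a$. In particular, there is a tuple $z'$ on $U$ that approximates $z$. By Lemma~\ref{shrink}(1), it maps $U$ to a unit polydisc over $S$, and $U_\pm$ are the preimages of the domains $\{|cZ_1|^{\pm1}\le1\}$. By Lemma~\ref{shrink}(3), this map is a closed immersion over both domains. So it is a closed immersion, and $U$ is affinoid.
\end{proof}

\subsection*{Diagrams and atlases}
The next two definitions apply over any ground field.

\begin{definition}\label{diagdef}
Fix a finite directed graph, some of whose vertices are declared to be \emph{fixed}. A \emph{finite diagram} $X$ consists of a compact space $X_i$ for each vertex and a morphism $X_e\colon X_i\to X_j$ for each arrow $e\colon i\to j$. We only compare diagrams that have the same spaces at the fixed vertices, and isomorphisms of diagrams must be the identity on these spaces.
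\end{definition}

We adjoin an identity arrow to each vertex.

\begin{definition}
An \emph{atlas} of $X$ consists of finite coverings $\{U_\alpha\}$ of the spaces $X_i$ by compact domains and, for each arrow $e\colon i\to j$ and each pair $U_\alpha\subseteq X_i$, $U_\beta\subseteq X_j$, a finite covering $\{U_\gamma\}$ of $U_\alpha\cap X_e^{-1}(U_\beta)$ by compact domains. All these domains are called \emph{charts}, and the maps $U_\gamma\to U_\alpha$ and $U_\gamma\to U_\beta$ are the \emph{structure maps}. The charts $U_\alpha$ at the fixed vertices are called \emph{fixed}; they will always be affinoid and defined over $k$. The atlas is \emph{affinoid} if all its charts are.
\end{definition}

A family of isomorphisms between the charts of two atlases that respects the structure maps and is the identity on the fixed charts glues to an isomorphism of diagrams.

\begin{corollary}\label{atlasspread}
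Let $k$, $S$ and $F$ be as in the previous subsection, and let $X$ be a finite diagram over $k$. After shrinking $S$, any affinoid atlas of $X_F$ is the fiber of an affinoid atlas of $X\times S$.
\end{corollary}
\begin{proof}
Extend the fixed charts as products and the other charts by Lemma~\ref{affspread}. The conditions for being an atlas are finitely many equalities between compact domains, so Lemma~\ref{shrink}(1) applies.
\end{proof}

\section{Framed systems}\label{framesec}
From now on $k$ has characteristic zero. We put $q=|p|$ if the residue characteristic is $p>0$, and $q=1/2$ otherwise.

\subsection*{Systems}
A \emph{system} over a Banach $k$-algebra $\Lambda$ is a Banach $\Lambda$-algebra $A$ with a finite family of marked elements and a finite family of bounded $\Lambda$-linear multiplicative operators $A\to A$, which need not be unital. Isomorphisms of systems respect these data. A \emph{derivation of the system} is a bounded derivation of $A$ that kills the marked elements and commutes with the operators.

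An atlas defines a system as follows. The algebra is the product of the algebras of functions on the charts. We mark the idempotents of the factors and a generating tuple of each fixed chart. The operators are the pullbacks along the structure maps, extended by zero. An isomorphism between the systems of two affinoid atlases induces an isomorphism of the diagrams. For an affinoid atlas, the derivations of the system that are linear over the base are the \emph{vector fields} on the diagram: families of relative vector fields that are compatible with the arrows and vanish at the fixed vertices. The Banach module of vector fields does not depend on the atlas.

For the rest of \S\ref{framesec} and in \S\ref{extsec} we fix a system $B$ over $k$ whose algebra is affinoid. We also fix a generating tuple $y=(y_1,\dots,y_N)$ of $B$ and use the residue norm it defines. By the proof of \cite[\S2.3, Corollary 7]{Bos}, the kernel of $k\{Z\}\to B$ has generators $g_1,\dots,g_m$ of norm one with the following property: some of the products $Z^\mu g_i$ form an orthonormal basis of the kernel, and together with some monomials $Z^\nu$, $\nu\in I$, they form an orthonormal basis of $k\{Z\}$. So the $y^\nu$ with $\nu\in I$ form an orthonormal basis of $B_\Lambda$ for any $\Lambda$.

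Put $E=B^N$. A bounded $\Lambda$-derivation $v$ of $B_\Lambda$ has operator norm $\|v(y)\|$, and we identify it with the element $v(y)\in E_\Lambda$. Let $\gth\subseteq E$ be the closed subspace of $k$-derivations of the system $B$. Choose a bounded projection $\pi\colon E\to\gth$, let $\gtm$ be its kernel, and put
$$C=\max(1,\|\pi\|),\qquad \eta=q^2/C,\qquad \eps=q^3\eta/C.$$
We will use $\pi$ and these constants over every $\Lambda$.

\begin{lemma}\label{explem}
The $\Lambda$-derivations of the system $B_\Lambda$ are the elements of $\gth_\Lambda$. Its automorphisms $\alpha$ with $\|\alpha(y)-y\|\le\eta$ are the exponentials $e^w$ with $w\in\gth_\Lambda$ and $\|w\|\le\eta$, and
$$\|e^w-1-w\|\le\|w\|^2/q.$$
\end{lemma}
\begin{proof}
An element $v\in E_\Lambda$ defines a derivation of the algebra if and only if $\sum_j(\partial g_i/\partial Z_j)(y)v_j=0$ for all $i$. It is a derivation of the system if, in addition, it kills the marked elements and commutes with the operators when applied to the $y_j$. These conditions say that $v$ lies in the kernel of the base change of a bounded $k$-linear map, and the first claim follows.

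For $\alpha$ as in the statement, $\|\alpha-1\|=\|\alpha(y)-y\|<q$. In this range the logarithm and the exponential converge, are inverse to each other and preserve norms. They interchange automorphisms and derivations, by the identity $\log(\alpha\otimes\alpha)=\log\alpha\otimes1+1\otimes\log\alpha$. The estimate follows from $|n!|\ge q^{n-1}$.
\end{proof}

\subsection*{Frames and trivializations}
\begin{definition}
Let $A$ be a system over $\Lambda$. A \emph{frame} of $A$ is a tuple $x\in A^N$ with $\|x\|\le1$ such that the $\Lambda$-linear map
$$\iota_x\colon B_\Lambda\to A,\qquad \sum_{\nu\in I}b_\nu y^\nu\mapsto\sum_{\nu\in I}b_\nu x^\nu$$
is a bijective isometry. A \emph{trivialization near} $x$ is an isomorphism of systems $\phi\colon B_\Lambda\to A$ whose \emph{deviation}
$$u(\phi,x)=\iota_x^{-1}(\phi(y)-x)\in E_\Lambda$$
has norm at most $\eta$. It is \emph{normalized} if $u(\phi,x)\in\gtm_\Lambda$.
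\end{definition}

Note that $\iota_x$ is not assumed to be multiplicative. All these notions are stable under base change. If $x$ is a frame and $\|x'-x\|<1$, then
\begin{equation}\label{perturb}
\|\iota_{x'}-\iota_x\|\le\|x'-x\|,
\end{equation}
so $x'$ is a frame too. In particular, a trivialization $\phi$ near $x$ equals $\iota_{\phi(y)}$ and is an isometry.

\begin{lemma}\label{normlem}
Let $x$ be a frame of $A$.

(1) There is at most one normalized trivialization near $x$.

(2) If $\phi$ is a trivialization near $x$ and $\delta=\|\pi u(\phi,x)\|\le\eta$, then there is a normalized one $\phi'$ with $\|\phi'-\phi\|\le\delta$.

(3) Assume that $\phi$ is a normalized trivialization near $x$, with deviation $u$. Let $x'=x+\iota_x(\kappa)$, where $\kappa\in\gtm_\Lambda$ and $\|\kappa\|\le\eta$. Then there is a normalized trivialization $\phi'$ near $x'$. It satisfies $\|\phi'-\phi\|\le\|\kappa\|$, and its deviation $u'$ satisfies
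$$\|u'-(u-\kappa)\|\le C\|\kappa\|\,\|u-\kappa\|.$$
\end{lemma}
\begin{proof}
By Lemma~\ref{explem}, if $\phi$ is one trivialization near $x$, then the others are the $\phi e^w$ with $w\in\gth_\Lambda$ and $\|w\|\le\eta$. We have $u(\phi e^w,x)-u(\phi,x)=\iota_x^{-1}\phi(e^wy-y)$ and $\|\iota_x^{-1}\phi-1\|\le\eta$. Therefore
\begin{equation}\label{newton}
\|\pi u(\phi e^w,x)-\pi u(\phi,x)-w\|\le (C\eta/q)\|w\|=q\|w\|.
\end{equation}
This proves (1). For (2), replace $\phi$ by $\phi e^w$ with $w=-\pi u(\phi,x)$ and repeat. By \eqref{newton}, the process converges to the required $\phi'$.

In (3) we have $u(\phi,x')=\iota_{x'}^{-1}\iota_x(u-\kappa)=u-\kappa+\theta$, where $\|\theta\|\le\|\kappa\|\,\|u-\kappa\|$ by \eqref{perturb}. Since $\pi(u-\kappa)=0$, it remains to apply (2) to $x'$, with $\delta=\|\pi\theta\|$.
\end{proof}

Here is the first descent result.

\begin{theorem}\label{neardescent}
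Let $K/l/k$ be analytic extensions, $A$ a system over $l$, and $\phi\colon B_K\to A_K$ an isomorphism. If some $x\in A^N$ satisfies $\|\phi^{-1}(x)-y\|\le\eta/C$, then $A\simeq B_l$.
\end{theorem}
\begin{proof}
Transport the norm of $B_K$ to $A_K$ by $\phi$, and restrict it to $A$. Then $x$ is a frame of $A_K$. The map $\iota_x\colon B_l\to A$ is an isometric embedding whose cokernel vanishes after base change to $K$, so $x$ is also a frame of $A$. By Lemma~\ref{normlem}(2) we can replace $\phi$ by a normalized trivialization near $x$; let $u\in E_K$ be its deviation. The two base changes of $\phi$ to $K\wtimes_lK$ are normalized, so they coincide by Lemma~\ref{normlem}(1). Thus each coordinate $c\in K$ of $u$ satisfies $c\otimes1=1\otimes c$, and hence lies in $l$. So $\phi(y)=x+\iota_x(u)$ lies in $A^N$, and $\phi=\iota_{\phi(y)}$ is defined over $l$.
\end{proof}

\subsection*{Connections}
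Assume now that $\Lambda$ has a $k$-derivation $\partial$ of norm at most one. It acts on $B_\Lambda$ and $E_\Lambda$ through the coefficients, and it commutes with $\pi$.

\begin{definition}\label{diffdef}
A \emph{differential system} over $(\Lambda,\partial)$ is a system $A$ over $\Lambda$ with the following data:

(a) a frame $x$;

(b) a derivation $\nabla$ of the system that extends $\partial$;

(c) a $k$-linear map $\rho$ from $\gth$ to the $\Lambda$-derivations of the system such that
\begin{equation}\label{lifting}
\|\iota_x^{-1}(\rho(v)x)-v\|\le\eta\|v\|\quad\text{for all }v\in\gth.
\end{equation}
\end{definition}

The map $\rho$ extends $\Lambda$-linearly to $\gth_\Lambda$, and \eqref{lifting} remains valid there. It implies that $\|\rho(v)\|=\|\rho(v)x\|=\|v\|$. So, by \eqref{perturb}, we can replace $x$ by any frame at distance at most $\eta$ without destroying \eqref{lifting}.

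Since $C\eta<1$, the map $v\mapsto\pi\iota_x^{-1}(\rho(v)x)$ is an isometric automorphism of $\gth_\Lambda$. Hence there is a unique $\nabla_x\in\nabla+\rho(\gth_\Lambda)$ such that
$$\omega(x):=\iota_x^{-1}(\nabla_xx)$$
lies in $\gtm_\Lambda$. The formation of $\omega(x)$ commutes with base changes that respect $\partial$. The point of the next lemma is that $\omega(x)$, which exists over the whole base, almost determines the derivative of the deviation, which may exist only after a base change.

\begin{lemma}\label{keylem}
Let $A$ be a differential system, and put $\omega=\omega(x)$.

(1) If $x'=x+\iota_x(\kappa)$ with $\kappa\in\gtm_\Lambda$ and $\|\kappa\|\le\eta$, then
$$\|\omega(x')-\omega-\partial\kappa\|\le C\|\kappa\|\max(\|\omega\|,\|\partial\kappa\|).$$

(2) If $u$ is the deviation of a normalized trivialization near $x$, then
$$\|\partial u\|=\|\omega\|\qquad\text{and}\qquad\|\omega+\partial u\|\le C\|u\|\,\|\omega\|.$$
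\end{lemma}
\begin{proof}
(1) Put $\mu=\max(\|\omega\|,\|\partial\kappa\|)$. The Leibniz rule gives $\|\nabla_x(x^\nu)\|\le\|\omega\|$, and hence
$$\|\nabla_x(\iota_x\kappa)-\iota_x(\partial\kappa)\|\le\|\kappa\|\,\|\omega\|.$$
Together with \eqref{perturb} this shows that $\iota_{x'}^{-1}(\nabla_xx')=\omega+\partial\kappa+\theta$ with $\|\theta\|\le\|\kappa\|\mu$. As $\omega+\partial\kappa$ lies in $\gtm_\Lambda$, we have $\nabla_{x'}=\nabla_x+\rho(v)$ with $\|v\|=\|\pi\theta\|\le C\|\kappa\|\mu$. The estimate follows.

(2) Let $\phi$ be the trivialization, and put $x'=\phi(y)=x+\iota_x(u)$. By Lemma~\ref{explem}, the map $v\mapsto\phi^{-1}\rho(v)\phi$ is an endomorphism of $\gth_\Lambda$. By \eqref{lifting} for the frame $x'$, it is within $\eta$ of the identity, hence surjective. So $\rho(\gth_\Lambda)$ consists of all $\Lambda$-derivations of the system $A$, and therefore $\phi\partial\phi^{-1}\in\nabla+\rho(\gth_\Lambda)$. This derivation kills $x'$, so $\omega(x')=0$. Now apply (1) with $\kappa=u$ and use that $C\|u\|<1$.
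\end{proof}

\section{Continuation of trivializations}\label{extsec}
We will use the following observation twice. Let $\Lambda\to\Lambda'$ be injective, and let $x$ be a frame of a system $A$ over $\Lambda$. Then $A\to A_{\Lambda'}$ is injective. So, if $\iota_x$ becomes an isomorphism of systems over $\Lambda'$, it is already one over $\Lambda$.

\subsection*{Continuation into a residue disc}
Let $\Lambda$ be the ring of series $\sum_{n\in\mathbf Z}a_nT^n$ over $k$ whose coefficients are bounded and tend to zero as $n\to-\infty$. We give it the norm $\sup|a_n|$ and the derivation $\partial=d/dT$. Let $\Lambda^+$ and $\Lambda^-$ consist of the series supported on $n\ge0$ and on $n<0$, respectively. The decomposition $\Lambda=\Lambda^+\oplus\Lambda^-$ is orthogonal and stable under $\partial$, and $\Lambda^+$ is a subring.

\begin{theorem}\label{transfer}
Let $A$ be a differential system over $\Lambda^+$. If $A_\Lambda$ has a normalized trivialization near $x$, then $A\simeq B_{\Lambda^+}$.
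\end{theorem}
\begin{proof}
Write the deviation as $u=u^++u^-$, and replace $x$ by the frame $x+\iota_x(u^+)$ of $A$. By Lemma~\ref{normlem}(3), this multiplies $\|u^+\|$ by at most $C\eta<1$. If we repeat the operation, the frames and the trivializations converge. So we can assume that $u^+=0$. Then $\partial u$ has coefficients in $\Lambda^-$, while $\omega=\omega(x)$ has coefficients in $\Lambda^+$. Hence $\|\omega+\partial u\|\ge\|\omega\|$, and Lemma~\ref{keylem}(2) forces $\omega=0$ and $\partial u=0$. As $\partial$ is injective on $\Lambda^-$, we get $u=0$. So the trivialization is $\iota_x$, which is defined over $\Lambda^+$.
\end{proof}

\subsection*{Continuation across a circle}
Let $L/k$ be an analytic extension and $r>0$. For an integer $n$ we write $|n|$ for its absolute value in $k$ and $|n|_\infty$ for the usual one. For $\delta\ge0$ let $\Lambda_\delta$ be the completion of $L[T,T^{-1}]$ (the \emph{annulus case}) or of $L[T]$ (the \emph{disc case}) with respect to the norm
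$$\Bigl\|\sum a_nT^n\Bigr\|_\delta=\max_n|a_n|r^ne^{\delta|n|_\infty},$$
and put $\partial=T\,d/dT$. The same symbol $\|\ \|_\delta$ denotes the norms of modules over $\Lambda_\delta$. These norms increase with $\delta$ and satisfy
\begin{equation}\label{circles}
\|f\|_{t\delta}\le\|f\|_0^{1-t}\|f\|_\delta^t\qquad(0\le t\le1).
\end{equation}

\begin{theorem}\label{overconv}
Let $A$ be a differential system over $\Lambda_\delta$, where $\delta>0$. Assume that $A_{\Lambda_0}$ has a normalized trivialization near $x$ whose deviation has norm at most $\eps$. Then for some $0<\delta'\le\delta$ the system $A_{\Lambda_{\delta'}}$ has a trivialization $\phi$ with $\|\phi(y)-x\|_{\delta'}\le\eta/C$.
\end{theorem}

It is essential that $\eps$ does not depend on $\delta$. In the application, a better approximation at the circle can only be had at the price of a smaller $\delta$, and we have no control of the rate.

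\begin{proof}
By Lemma~\ref{keylem}(2) we have $\|\omega(x)\|_0\le\eps<\eta$. After decreasing $\delta$ we can assume that $\|\omega(x)\|_\delta\le\eta$.

Step 1. {\it The widths.} If the residue characteristic is zero, put $\delta_j=\delta$ for all $j\ge0$. Otherwise put $\delta_0=\delta$ and
$$\delta_{j+1}=\max\Bigl(\tfrac23\delta_j,\ \delta_j-p^{-j-1}\log(1/q)\Bigr).$$
For $i\ge j$ we then have
$$\delta_i\ge\delta_j-p^{-j}\log(1/q)\ge(2/3)^j\delta-p^{-j}\log(1/q).$$
The right side is positive for large $j$, because $2/3>1/p$. So $\delta_\infty=\lim\delta_j$ is positive in all cases.

Step 2. {\it The iteration.} We construct frames $x_j$ of $A_{\Lambda_{\delta_j}}$ and normalized trivializations $\phi_j$ of $A_{\Lambda_0}$ near $x_j$. Writing $\omega_j=\omega(x_j)$ and $u_j=u(\phi_j,x_j)$, we require that
\begin{equation}\label{induction}
\|x_j-x\|_{\delta_j}\le\eta,\qquad \|x_j-x\|_0\le\eps,\qquad \|u_j\|_0\le\eps,\qquad \|\omega_j\|_{\delta_j}\le\eta q^j.
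\end{equation}
We start with $x_0=x$. Given $x_j$, expand $\omega_j=\sum_nc_nT^n$ with $c_n\in\gtm_L$, and put
$$\kappa_j=-\sum_{|n|\ge q^j}\frac{c_n}{n}T^n,\qquad \omega'_j=\omega_j+\partial\kappa_j=\sum_{|n|<q^j}c_nT^n,\qquad x_{j+1}=x_j+\iota_{x_j}(\kappa_j).$$
Clearly $\|\kappa_j\|_{\delta_j}\le\eta$, and both $\partial\kappa_j$ and $\omega'_j$ have $\delta_j$-norm at most $\eta q^j$.

Over $\Lambda_0$ the trivialization gives better bounds. By Lemma~\ref{keylem}(2),
$$\|\omega_j+\partial u_j\|_0\le C\eps\eta q^j\le\eps q^j.$$
The $n$-th term of $\partial u_j$ has $0$-norm at most $|n|\eps$, so $\|c_nT^n\|_0\le\eps\max(|n|,q^j)$. Therefore
\begin{equation}\label{atzero}
\|\kappa_j\|_0\le\eps\qquad\text{and}\qquad\|\omega'_j\|_0\le\eps q^j\le\eta q^{j+3}.
\end{equation}
Now Lemma~\ref{normlem}(3) provides $\phi_{j+1}$, and the first three inequalities of \eqref{induction} hold for $j+1$.

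By Lemma~\ref{keylem}(1), $\|\omega_{j+1}-\omega'_j\|_{\delta_j}\le C\eta^2q^j\le\eta q^{j+1}$. So for the fourth inequality it suffices to show that $\|\omega'_j\|_{\delta_{j+1}}\le\eta q^{j+1}$. The constant term of $\omega'_j$ satisfies this bound by \eqref{atzero}, and in residue characteristic zero there are no other terms. In residue characteristic $p$ there are two cases. If $\delta_{j+1}=\frac23\delta_j$, the bound follows from \eqref{circles} and \eqref{atzero}. Otherwise we use that the exponents occurring in $\omega'_j$ are divisible by $p^{j+1}$. Decreasing $\delta_j$ by $p^{-j-1}\log(1/q)$ then multiplies the norm of each non-constant term by at most $q$.

Step 3. {\it The limit.} Fix $0<\delta'<\delta_\infty$. Since $|n|^{-1}$ is bounded by a power of $|n|_\infty$, the number
$$M=\sup_{n\ne0}|n|^{-1}e^{-(\delta_\infty-\delta')|n|_\infty}$$
is finite, and $\|\kappa_j\|_{\delta'}\le M\eta q^j$. So the $x_j$ converge to a frame $x_\infty$ of $A_{\Lambda_{\delta'}}$. By Lemma~\ref{normlem}(3), the $\phi_j$ converge to a trivialization $\phi$ of $A_{\Lambda_0}$ near $x_\infty$, with deviation $u=\lim u_j$. By Lemma~\ref{keylem}(2), $\|\partial u_j\|_0=\|\omega_j\|_0$ tends to zero. Hence $\partial u=0$, that is, $u\in E_L$.

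It follows that $\phi(y)=x_\infty+\iota_{x_\infty}(u)$ is defined over $\Lambda_{\delta'}$ and satisfies $\|\phi(y)-x\|_{\delta'}\le\eta$. So $\phi=\iota_{\phi(y)}$ is a trivialization over $\Lambda_{\delta'}$. Finally, $\|\phi(y)-x\|_0\le\eps<\eta/C$, and by \eqref{circles} the asserted bound holds after decreasing $\delta'$.
\end{proof}

\section{Descent of isomorphisms}\label{descsec}
Let $X$ and $Y$ be finite diagrams over $k$. We choose an affinoid atlas of $Y$ and take $B$ to be its system.

\subsection*{Descent to a subfield}
\begin{lemma}\label{subfield}
Let $K$ be the closure of a filtered union of analytic extensions $F/k$. If $X_K\simeq Y_K$, then $X_F\simeq Y_F$ for some $F$.
\end{lemma}
\begin{proof}
Pull the atlas of $Y_K$ back to $X_K$. Each chart is a finite union of rational domains in base changes of $k$-affinoid domains. Perturbing the defining functions, we see that all charts come from compact domains over some $F$. These domains form an atlas of $X_F$, since $X_K\to X_F$ is surjective. Let $A$ be its system. The functions on a compact domain form the kernel of a \v{C}ech differential, so $A_K$ is the system of the atlas of $X_K$. Thus we have an isomorphism $\phi\colon B_K\to A_K$.

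After enlarging $F$ we can approximate $\phi(y)$ by a tuple in $A$, and Theorem~\ref{neardescent} gives an isomorphism $B_F\simeq A$. It defines compatible morphisms from the charts of $X_F$ to those of $Y_F$. Over $K$ the sources are affinoid too, so these morphisms become isomorphisms. By \cite[Theorem 1.2]{CT}, a morphism that becomes an isomorphism after a ground field extension is an isomorphism.
\end{proof}

\subsection*{Points of curves}
Assume that $k$ is algebraically closed, and let $s\in S=\calM(R)$ and $F=\calH(s)$ be as in \S\ref{spreadsec}. Fix an isomorphism $X_F\simeq Y_F$. Pull the atlas of $Y_F$ back to $X_F$, and extend it to an affinoid atlas of $X\times S$ by Corollary~\ref{atlasspread}. This gives a system $A$ over $R$ and an isomorphism $\phi\colon B_F\to A_F$.

\begin{lemma}\label{framelem}
Let $0<\tau<1$. After shrinking $S$ the following holds.

(1) For a suitable residue norm, $A$ has a frame $x$ with $\|\phi(y)-x\|_s\le\tau$.

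(2) There is a bounded $k$-linear map $\rho$ from $\gth$ to the $R$-derivations of the system $A$ such that $\|\iota_x^{-1}(\rho(v)x)-v\|_s\le\tau\|v\|$ for all $v\in\gth$.
\end{lemma}
\begin{proof}
(1) Choose $x\in A^N$ with $\|\phi^{-1}(x)-y\|\le\tau$. Then $x$ is a frame of $A_F$ for the norm transported by $\phi$, so this norm is the residue norm defined by $x$. In particular, $\|g_i(x)\|_s\le\tau$. By Lemma~\ref{shrink} we can assume that $x$ generates $A$ and that $\|g_i(x)\|<1$ in the resulting residue norm.

Any $P\in R\{Z\}$ can be written as $\sum_{\nu\in I}b_\nu Z^\nu+\sum P_ig_i$, where the norms of the $b_\nu$ and the $P_i$ are at most $\|P\|$. By successive approximation, $P(x)=\iota_x(b)$ for some $b\in B_R$ with $\|b\|\le\|P\|$. On the other hand, $\iota_x$ is injective, because it is injective over $F$ and $B_R\subseteq B_F$. So $\iota_x$ is a bijective isometry.

(2) Interchange the roles of $X$ and $Y$. Let $B'$ be the system of an affinoid atlas of $X$, with generating tuple $y'$. Let $\gtg$ be its space of $k$-derivations and $\pi'$ a bounded projection onto $\gtg$, as in \S\ref{framesec}. The inverse isomorphism gives an affinoid atlas of $Y\times S$, with system $A'$, and an isomorphism $\phi'\colon B'_F\to A'_F$. By (1), for any $\tau'>0$ we can assume that $A'$ has a frame $x'$ with $\|\phi'(y')-x'\|_s\le\tau'$.

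An element $v\in\gth$ is a vector field on $Y$, so it acts on $A'$. Put
$$\rho(v)=\pi'\iota_{x'}^{-1}(v(x'))\in\gtg_R.$$
By Lemma~\ref{explem} for $B'$, this is a vector field on $X\times S$ over $S$, so it acts on $A$. The map $\rho$ is bounded, because restriction of vector fields to a chart is bounded.

The isomorphism $X_F\simeq Y_F$ induces an isomorphism of Banach spaces $\gth_F\to\gtg_F$, which we denote by $v\mapsto v^*$. The field $v^*$ acts on $B'_F$ as $\phi'^{-1}v\phi'$ and on $A_F$ as $\phi v\phi^{-1}$. The first description and \eqref{perturb} show that on the fiber $\|\rho(v)-v^*\|\le c\tau'\|v\|$, where $c$ does not depend on $v$, $\tau'$ or $S$. The second description and \eqref{perturb} show that $\|\iota_x^{-1}(v^*x)-v\|_s\le\tau\|v\|$. So any small enough $\tau'$ will do.
\end{proof}

\begin{theorem}\label{curvestep}
In the above situation, $X\simeq Y$.
\end{theorem}
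\begin{proof}
For $a\in S(k)$ the fiber $A_a$ is the system of an affinoid atlas of $X$. So it suffices to find $a$ with $A_a\simeq B$.

Apply Lemma~\ref{framelem} with $\tau=\eps/C$. By Lemma~\ref{normlem}(2), $A_F$ has a normalized trivialization near $x$ whose deviation has norm at most $\eps$. A vector field on $S$ lifts to the product $X\times S$ and defines a derivation of the system $A$. Hence, if $R\to\Lambda$ is a base change and $\partial$ is a derivation of $\Lambda$ whose restriction to $R$ is a $\Lambda$-multiple of a vector field on $S$, then $\partial$ extends to a derivation $\nabla$ of the system $A_\Lambda$. We now use the local structure of smooth curves (see \cite{BL} and \cite[\S4.3]{Ber90}) and distinguish three cases.

Case 1. {\it The point $s$ is of type 2.} After shrinking, $S$ has smooth irreducible reduction, its Shilov boundary is $\{s\}$, and there is $T\in R^\circ$ whose reduction is \'etale and has a zero. The residue class of this zero is the open unit disc with coordinate $T$. Expansion on it gives an isometric map $R\to\Lambda^+$ compatible with $d/dT$, in the notation of Theorem~\ref{transfer}. An element of $R$ of norm one expands as $T^mh+h'$, where $h$ is a unit of $k^\circ[[T]]$ and $h'$ is a polynomial of norm less than one. So it has an inverse of norm one in $\Lambda$, and the expansion extends to an isometric map $F\to\Lambda$.

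Thus $A_{\Lambda^+}$ is a differential system, and $A_\Lambda$ has a normalized trivialization near $x$. By Theorem~\ref{transfer}, $A_{\Lambda^+}\simeq B_{\Lambda^+}$. It remains to put $T=0$.

Case 2. {\it The point $s$ is of type 3.} After shrinking, $S$ is a closed annulus with coordinate $T$, and $s$ is the interior point $|T|=r$, where $r\notin|k^\times|$. We use the annulus case of Theorem~\ref{overconv} with $L=k$. Then $F=\Lambda_0$, and $R$ maps to $\Lambda_\delta$ for small $\delta>0$.

The map $v\mapsto\iota_x^{-1}(\rho(v)x)-v$ from $\gth$ to $E_{\Lambda_\delta}$ is bounded, and as a map to $E_{\Lambda_0}$ it has norm at most $\tau<\eta$. By \eqref{circles}, condition \eqref{lifting} holds over $\Lambda_\delta$ after decreasing $\delta$. So $A_{\Lambda_\delta}$ is a differential system, and Theorem~\ref{overconv} gives a trivialization over some $\Lambda_{\delta'}$ with $\delta'>0$. The annulus $\calM(\Lambda_{\delta'})$ has a $k$-point $a$, and $A_a\simeq B$.

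Case 3. {\it The point $s$ is of type 4.} After shrinking, $S$ is a closed disc with coordinate $z$. Let $\lambda=z(s)\in F$ and $r=\inf_{a\in k}|\lambda-a|$. This infimum is positive, is not attained, and is smaller than the radius of $S$. We use the disc case of Theorem~\ref{overconv} with $L=F$. The substitution $z\mapsto\lambda+T$ defines a map $R\to\Lambda_\delta$ for small $\delta>0$, and $\partial$ restricts to $T\,d/dz$ on $R$. For $a\in k$ the element $\lambda-a+T$ of $\Lambda_0$ has norm $|\lambda-a|$, and it has an inverse of norm $|\lambda-a|^{-1}$. So the map $R\to\Lambda_0$ extends to an isometric map $F\to\Lambda_0$. (It is not the embedding of the constants; cf.\ \cite[Example 11.3]{CT}.) Base change along this map gives a normalized trivialization of $A_{\Lambda_0}$ whose deviation has norm at most $\eps$.

As in Case 2, $A_{\Lambda_\delta}$ is a differential system for small $\delta$. Theorem~\ref{overconv} gives a trivialization over some $\Lambda_{\delta'}$, with $\delta'>0$, whose deviation from $x$ has norm at most $\eta/C$. Choose $a\in k$ with $|a-\lambda|\le re^{\delta'}$, and evaluate at $T=a-\lambda$. The composite $R\to\Lambda_{\delta'}\to F$ is the evaluation at the $k$-point $a$ of $S$. So we obtain an isomorphism $B_F\to(A_a)_F$ that takes $y$ to within $\eta/C$ of the frame $x(a)\in A_a^N$. By Theorem~\ref{neardescent}, $A_a\simeq B$.
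\end{proof}

\subsection*{The general case}
\begin{proof}[Proof of Theorem~\ref{main}]
We work with finite diagrams.

(1) Enlarging $K$, we can assume that it is algebraically closed. Let $k_0\subseteq K$ be the completed algebraic closure of $k$. By Lemma~\ref{subfield}, $X$ and $Y$ become isomorphic over the closure of a finitely generated subfield $k_0(t_1,\dots,t_n)$. For $1\le i\le n$ let $k_i$ be the completed algebraic closure of $k_{i-1}(t_i)$ in $K$. Then $X_{k_n}\simeq Y_{k_n}$.

We claim that $X_{k_i}\simeq Y_{k_i}$ implies $X_{k_{i-1}}\simeq Y_{k_{i-1}}$. We can assume that $t_i\notin k_{i-1}$. By Lemma~\ref{subfield}, the diagrams become isomorphic over the completion of a finite extension of $k_{i-1}(t_i)$. This completion is $\calH(s)$ for a non-rigid point $s$ of a smooth projective curve over $k_{i-1}$, so the claim follows from Theorem~\ref{curvestep}. Thus $X_{k_0}\simeq Y_{k_0}$, and a last application of Lemma~\ref{subfield} gives an isomorphism over a finite extension of $k$.

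(2) Only finitely many radii occur in affinoid atlases of $X$ and $Y$. So there is a tuple $r$, independent modulo $\sqrt{|k^\times|}$, such that the field $k_r=k\{r^{-1}T,rT^{-1}\}$ is non-trivially valued and both diagrams are strictly analytic over it. The fields $K$ and $k_r$ have a common analytic extension over $k$. By (1), $X_l\simeq Y_l$ for a finite extension $l/k_r$. Since $l$ is a $k$-affinoid algebra, we can take $S=\calM(l)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
(1) By Theorem~\ref{main}(1), each form of $X$ splits over a finite Galois extension and so defines a cohomology class. The class determines the form, by Galois descent of morphisms.

(2) An endomorphism is a diagram with one loop, and a subspace is a diagram with one arrow. A $G$-torsor $P\to Z$ is encoded by the diagram formed by $G\times_ZP$, $P$, $G$ and $Z$, with the projections and the action as arrows and with $G$ and $Z$ fixed. In each case we apply Theorem~\ref{main}(1).
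\end{proof}

\begin{thebibliography}{RTW}

\bibitem[Ber90]{Ber90} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem[Bos]{Bos} S. Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Math. 2105, Springer, 2014.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BL]{BL} S. Bosch and W. L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties I}, Math. Ann. 270 (1985), 349--379.

\bibitem[Cha]{Cha} M. Chapuis, \emph{Formes mod\'er\'ement ramifi\'ees de polydisques ferm\'es et de dentelles}, arXiv:1703.10525.

\bibitem[CD]{CD} G. Christol and B. Dwork, \emph{Modules diff\'erentiels sur des couronnes}, Ann. Inst. Fourier 44 (1994), 663--701.

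\bibitem[CT]{CT} B. Conrad and M. Temkin, \emph{Descent for non-archimedean analytic spaces}, arXiv:1912.06230.

\bibitem[Day]{Day} M. Daylies, \emph{Descente fid\`element plate et alg\'ebrisation en g\'eom\'etrie de Berkovich}, arXiv:2103.10490.

\bibitem[Duc]{Duc} A. Ducros, \emph{Toute forme mod\'er\'ement ramifi\'ee d'un polydisque ouvert est triviale}, arXiv:1106.0135.

\bibitem[Elk]{Elk} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 553--603.

\bibitem[FT]{FT} L. Fantini and D. Turchetti, \emph{Galois descent of semi-affinoid spaces}, Math. Z. 290 (2018).

\bibitem[HY]{HY} M. Herman and J.-C. Yoccoz, \emph{Generalizations of some theorems of small divisors to non-Archimedean fields}, Geometric dynamics, Lecture Notes in Math. 1007, Springer, 1983, 408--447.

\bibitem[Hub]{Hub} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

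\bibitem[Ked]{Ked} K. Kedlaya, \emph{$p$-adic differential equations}, Cambridge Univ. Press, 2010.

\bibitem[Lin]{Lin} K.-O. Lindahl, \emph{On Siegel's linearization theorem for fields of prime characteristic}, Nonlinearity 17 (2004), 745--763.

\bibitem[RTW]{RTW} B. R\'emy, A. Thuillier and A. Werner, \emph{Bruhat--Tits theory from Berkovich's point of view I}, arXiv:0903.1245.

\bibitem[vR]{vR} A. van Rooij, \emph{Non-Archimedean functional analysis}, Marcel Dekker, 1978.

\bibitem[Sch]{Sch} T. Schmidt, \emph{Forms of an affinoid disc and ramification}, Ann. Inst. Fourier 65 (2015).

\bibitem[Tem]{Tem} M. Temkin, \emph{On local properties of non-Archimedean analytic spaces II}, Israel J. Math. 140 (2004), 1--27.

\end{thebibliography}

\end{document}
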